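\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mr}{M_{reg}}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\tfrac12}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\title{\bf Gauging Strings Along Singular Foliations\\ Without an Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a two-dimensional sigma model with Wess-Zumino term can be
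gauged along a singular foliation $\cF$ of its target $M$, making no ansatz for
the action or for the transformation of the gauge fields. A gauging exists if
and only if $\cF$ lifts to an isotropic, involutive module of sections of
$TM\oplus T^*M$. The conditions on the metric required so far disappear. When
the regular part of $M$ is connected, a strict gauging exists if and only if the
regular part of the quotient carries a sigma model with tame poles. This goes
beyond the known universal gauge theory. Minimal coupling, in contrast, is
rigid: locally it is the conventional gauging of a Lie algebra of isometries, up
to a field redefinition. As a consequence, the octonionic Hopf foliation is not
a module singular Riemannian foliation even in the smooth category.
\end{abstract}

\tableofcontents

\section{Introduction}

A string can be made to move on a singular space $M/\cF$ by gauging a sigma
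model with smooth target $M$ along a singular foliation $\cF$. Kotov and Strobl
observed that $\cF$ need not be given by a group of isometries \cite{KS}. For a
target with a metric $g$ and a closed 3-form $H$, the problem was treated by
Chatzistavrakidis, Deser, Jonke and Strobl \cite{CDJS}. Their main result,
Theorem 4.7, assumes that the gauge fields couple minimally to $g$ and transform
as $\delta A=\dd\ep+\ldots$ Under this assumption, a gauging exists precisely
when $\cF$ has an isotropic, involutive lift to $TM\oplus T^*M$ and there are two
connections satisfying compatibility equations with $g$ and $H$. The action is
then a pullback of one universal functional. The equations for a wider ansatz
are listed in their Appendix A and left unsolved.

\v Severa and Strobl gave the compatibility equations a Dirac-geometric meaning
for lifts of constant rank \cite{SS}. \v Simuni\'c reduced the wider ansatz to
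the original one when the coefficient of $\dd\ep$ in $\delta A$ is invertible,
and argued that in many other cases the additional fields are redundant
\cite{Sim}. One would like the theorem of \cite{CDJS} to hold with no ansatz at
all. We show that it does not, and we find the statements that replace it.

Section \ref{setting} begins with a toy model that lies outside the universal
theory and then fixes the definitions. In Section \ref{existence} we admit any
local, covariant action and any transformation law, with any number of
derivatives. Theorem \ref{main1} says that a gauging exists if and only if $\cF$
has an isotropic, involutive lift. No condition on $g$ remains.

Section \ref{strict} treats strict gaugings, in which the string moves freely on
the quotient. Theorem \ref{main2} characterizes the backgrounds on the quotient
that they produce. One direction of it needs the regular part of $M$ to be
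connected, or the gauging to be analytic. It follows that every finitely
generated singular Riemannian foliation in the sense of Molino \cite{Mol} can be
gauged strictly, with the natural metric on the quotient. The results of
Sections \ref{existence} and \ref{strict} hold for both worldsheet signatures.

In Section \ref{minimal} we solve the compatibility equations for minimal
coupling on a Lorentzian worldsheet. By Theorem \ref{main3}, the foliation is
locally generated by translations and rotations, and the gauge theory is locally
a conventional one. Bouwknegt, Bugden, Klim\v c\'ik and Wright found such a
hidden isometry for flat connections \cite{BBKW}. Here there is no condition on
the curvature, and singular leaves are included.

Section \ref{examples} contains examples. One of them answers, in the smooth
category, a question of Nahari and Strobl \cite{NS1} that they had settled for
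analytic modules \cite{NS2}. Finally we extend the obstruction to strict gauging
of the $SU(2)$ WZW model \cite[Prop.~5.2]{CDJS} to all compact semisimple groups
and to all strict gaugings in our sense.

\section{Orientation and the Setting}\label{setting}

Let $\cF$ be generated by the Euler field $x\partial_x+y\partial_y$ on the
Euclidean plane. Away from the origin, the quotient is a circle with coordinate
$\varphi$. Put $\vartheta=x\,\dd y-y\,\dd x$. With an $\R^2$-valued 1-form $U$
and a 1-form $a$ on the worldsheet $\Sigma$, consider
\begin{equation}\label{toy}
S=\int_\Sigma \half(\dd X^i-U^i)\w*(\dd X^i-U^i)+a\w*X^*\vartheta-\half|X|^4\,a\w*a\,.
\end{equation}
For $U=a=0$ this is the free string. It is invariant under
\[
\delta X=\ep X\,,\qquad \delta U=X\dd\ep+\ep\,\dd X\,,\qquad \delta a=-2\ep a\,.
\]
Where $X\neq0$, eliminating $U$ and $a$ leaves $\half\dd\varphi\w*\dd\varphi$, the
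free string on the circle. Yet we will see in Section \ref{simple} that the
universal theory cannot gauge this foliation, for any metric. The field $a$ is
not a connection, since $\delta a$ contains no $\dd\ep$. Fields of this kind are
what the ansatz leaves out.

We turn to the general setting. The surface $\Sigma$ is oriented and has a
Lorentzian or Riemannian metric. The target $M$ is connected, $g$ is Riemannian
and $H$ is a closed 3-form. For a 1-form $V$ on $\Sigma$ with values in $X^*TM$,
a symmetric tensor $h$ and a 2-form $\Omega$ we write
\[
h[V]=\half h_{ij}V^i\w*V^j\,,\qquad \Omega[V]=\half\Omega_{ij}V^i\w V^j\,.
\]
The ungauged functional is $S_0=\int_\Sigma g[\dd X]+\int H$. Under
$\delta X=\ep v$, its Wess-Zumino term varies by
$\int_\Sigma\ep\,(\iota_vH)[\dd X]$. We always include this integrand in the
variation $\delta L$ of a Lagrangian.

A singular foliation is an involutive module $\cF=\rho(\Gamma(E))$, where
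$\rho\colon E\to TM$ is a vector bundle map. We write $v=\rho(e)$ and
$v_a=\rho(e_a)$ for sections $e,e_a$ of $E$. The open dense set on which the rank
of $\rho$ is locally constant is denoted by $\Mr$. The bundle $TM\oplus T^*M$
carries the pairing and bracket
\begin{align*}
(v\oplus\eta,v'\oplus\eta')&=\eta(v')+\eta'(v)\,,\\
[v\oplus\eta,v'\oplus\eta']&=[v,v']\oplus
\big(\cL_v\eta'-\iota_{v'}\dd\eta-\iota_v\iota_{v'}H\big)\,.
\end{align*}
A \emph{lift} is a bundle map $\sigma=\rho\oplus\alpha\colon E\to TM\oplus T^*M$.
We write $\alpha_e=\alpha(e)$ and $\alpha_a=\alpha(e_a)$. The pullback of the
universal functional of \cite{CDJS} along an isotropic lift is
\begin{equation}\label{univ}
S_\sigma=\int_\Sigma g[\dD X]+A^a\w\alpha_a\big(\dd X-\half\rho(A)\big)+\int H\,,
\qquad \dD X=\dd X-\rho(A)\,.
\end{equation}

\begin{defn}\label{defgauge}
A \emph{gauging} of $S_0$ along $\cF$ consists of a vector bundle $E'\to M$, a
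functional $S=S_0+\int_\Sigma L'$ of $X$ and $A\in\Omega^1(\Sigma,X^*E')$, and
transformations $\delta_\ep$ for $\ep\in\Gamma(X^*E)$, such that:
\begin{itemize}
\item $L'$ is a smooth function of a finite jet of $(X,A)$ and vanishes for $A=0$.
\item $\delta_\ep X=\rho(\ep)$, and $\delta_\ep A$ is a linear differential
operator in $\ep$ whose coefficients are smooth functions of a finite jet of
$(X,A)$. For compactly supported $\ep$ one has $\delta_\ep S=0$.
\item $L'$ and $\delta_\ep$ use no structure on $\Sigma$ other than its metric
and orientation.
\end{itemize}
\end{defn}

This is Definition 2.1 of \cite{CDJS} with locality and covariance spelled out.
From the last item we only use covariance under the connected isometry group of
the flat plane, whose linear part we call the Lorentz group in both signatures.
It suffices to construct $\delta_\ep$ locally on $M$, because local
transformations are glued by $\sum_i\delta^{(i)}_{\chi_i(X)\ep}$, with $\chi_i$ a
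partition of unity. From now on the parameter has the form $\ep\,e(X)$, where
$\ep$ is a function on $\Sigma$ and $e\in\Gamma(E)$.

Put $\Phi=(\dd X,A)$. We call a gauging \emph{quadratic} if
$S=\int_\Sigma\half\langle\Phi,\Phi\rangle+\int H$ with
\[
\langle\Phi,\Phi'\rangle=G_{KL}(X)\,\Phi^K\w*\Phi'^L+C_{KL}(X)\,\Phi^K\w\Phi'^L\,,
\]
where $G$ is symmetric and $C$ is antisymmetric, and if
\[
\delta A=R(e)\,\dd\ep+\ep\cdot(\text{terms linear in }\Phi\text{ and }*\Phi)\,,
\qquad R=r+s*\,,
\]
with bundle maps $r,s\colon E\to E'$. This is the class of
\cite[App.~A]{CDJS}. The proof of Lemma \ref{trunc} shows that, up to an exact
term, every gauging that keeps the scale invariance of the string is quadratic.

At a point, the Lagrangian of a quadratic gauging can be written as
\begin{equation}\label{LQ}
L=g[\dd X]+A\cdot m+\half A\cdot QA\,.
\end{equation}
Here 2-forms are identified with numbers, $Q$ is a real symmetric form on
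$T^*\Sigma\otimes E'$, and $m$ is linear in $\dd X$. The equation of motion of $A$
is $QA+m=0$. If it can be solved for every $\dd X$, the value of $L$ at a
solution is a Lorentz invariant quadratic form, so that
\begin{equation}\label{Lred}
L_{red}=g_T[\dd X]+b[\dd X]\,.
\end{equation}

\begin{defn}\label{defstrict}
A quadratic gauging is \emph{strict} if over $\Mr$ the rank of $Q$ is locally
constant, $QA+m=0$ is solvable for every $\dd X$, and $g_T$ is positive definite
on a complement of $T\cF$. We call $(g_T,b)$ its \emph{reduced background}.
\end{defn}

This makes Definition 2.2 of \cite{CDJS} precise in the way in which it is
verified there. Solvability means that the motion of the string is not frozen.
The solution is then unique up to shifts by $\ker Q$, which are symmetries.

\section{Existence of a Gauging}\label{existence}

\subsection{Necessary conditions}

\begin{lemma}\label{trunc}
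If a gauging exists, then a quadratic one exists. If its functional is already
quadratic, the functional can be kept.
\end{lemma}

\noindent{\bf Proof:} Work on the flat plane. Give weight one to each component
of $A$ and to each derivative, and weight zero to $X$ and $\ep$. Expand $L'$ and
$\delta_\ep A$ by Taylor's formula in the jet variables of positive weight. The
weight describes the behaviour under dilations of $\Sigma$, so the homogeneous
parts do not depend on coordinates or frames on $M$.

The part of $L'$ of weight zero vanishes because $L'=0$ for $A=0$. There is no
nonzero Lorentz invariant vector or covector. Hence $L'$ has no part of weight
one, and $\delta_\ep A$ has no part of weight zero. The invariant bilinear forms
on covectors are spanned by $\theta\w\theta'$ and $\theta\w*\theta'$. Thus the
part of $\delta_\ep A$ of weight one has the required form. So does the part of
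$L'$ of weight two, except for terms $f_a\dd A^a+\tilde f_a\dd*A^a$ with
$f,\tilde f\in\Gamma(E'^*)$. We remove these by subtracting
$\dd(f_aA^a+\tilde f_a*A^a)$.

Invariance means that the Euler-Lagrange derivative of $\delta_\ep L$ with
respect to $\ep$ vanishes on the jet space. The part of weight two of this
identity involves only the lowest parts of $L$ and $\delta_\ep$, and it states
their invariance. \hfill$\square$

\medskip
For a quadratic gauging and a covector $\theta$ on $\Sigma$, put
$\hat e(\theta)=(v\,\theta,R(e)\theta)$. In local coordinates and frames,
\[
\delta\Phi=\hat e(\dd\ep)+\ep\,\mathsf M\Phi\,,
\]
where $\mathsf M$ is linear and the $TM$-component of $\mathsf M\Phi$ is
$\partial_jv^i\,\dd X^j$. As in conventional gauging \cite{HS,AlS}, the lift is
read off from the Noether current.

\begin{lemma}\label{noether}
A quadratic gauging determines a lift $\sigma=\rho\oplus\alpha$ such that
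\begin{align}
\langle\hat e(\theta),\Phi\rangle&=\theta\w\alpha_e(\dd X)\,,\label{N1}\\
\delta L&=\dd\ep\w\alpha_e(\dd X)+\ep\,(\dd\alpha_e)[\dd X]\label{N2}
\end{align}
hold pointwise, for all values of $\theta$, $\Phi$, $\ep$ and $\dd\ep$. For all
sections $e,e_1,e_2$ of $E$ it satisfies
\begin{equation}\label{lift}
\big(\sigma(e_1),\sigma(e_2)\big)=0\,,\qquad
\big([\sigma(e),\sigma(e_1)],\sigma(e_2)\big)=0\,.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} We have $\delta L=\dd\ep\w j+\ep\,q$, where
$\theta\w j=\langle\hat e(\theta),\Phi\rangle$ and
\[
q=\half(\partial_v\langle\,,\rangle)(\Phi,\Phi)+\langle\mathsf M\Phi,\Phi\rangle
+(\iota_vH)[\dd X]\,.
\]
Here $\partial_v$ differentiates coefficients along $v$. Invariance means that
$q=\dd j$ for all fields. The current has the form
\[
j=\alpha_e(\dd X)+*\alpha'(\dd X)+\kappa(A)+*\kappa'(A)\,.
\]
At a point, $\dd*\dd X^i$, $\dd A^a$ and $\dd*A^a$ can be prescribed
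independently of $X$ and $\Phi$, and they do not occur in $q$. Hence
$\alpha'=\kappa=\kappa'=0$, which gives \eqref{N1} and \eqref{N2}. By \eqref{N1},
$\alpha_e$ is $C^\infty(M)$-linear in $e$.

The symmetry of $\langle\hat e_1(\theta^1),\hat e_2(\theta^2)\rangle$ and
\eqref{N1} give $\alpha_1(v_2)=-\alpha_2(v_1)$, the first equation in
\eqref{lift}. Now evaluate $q=(\dd\alpha_e)[\dd X]$ on
$\Phi=\hat e_1(\theta^1)+\hat e_2(\theta^2)$, with fixed covectors $\theta^1$,
$\theta^2$. Regarding this $\Phi$ as a function on $M$, we have
\[
q=v\big(\half\langle\Phi,\Phi\rangle\big)
+\langle\Phi,\mathsf M\Phi-\partial_v\Phi\rangle+H(v,v_1,v_2)\,\theta^1\w\theta^2\,.
\]
The $TM$-component of $\mathsf M\Phi-\partial_v\Phi$ is
$-[v,v_1]\theta^1-[v,v_2]\theta^2$. Both pairings are therefore computed by
\eqref{N1}, and the coefficient of $\theta^1\w\theta^2$ gives
\begin{equation}\label{closed}
v\big(\alpha_1(v_2)\big)-\alpha_1([v,v_2])+\alpha_2([v,v_1])
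=(\dd\alpha_e-\iota_vH)(v_1,v_2)\,.
\end{equation}
The first two terms are $(\cL_v\alpha_1)(v_2)$, so this is the second equation in
\eqref{lift} written out. \hfill$\square$

\medskip
If $E'=E$ and $R=1$, then $\Phi=(\dD X,0)+\hat e_a(A^a)$, and \eqref{N1} forces
$S=S_\sigma$. This recovers the result of \cite{Sim} on the form of the action.

\subsection{A construction with Lagrange multipliers}

Let $\widehat E$ be a vector bundle containing $E$. Let
$\tau\colon\widehat E\to TM$ extend $\rho$ and satisfy
$[\cF,\tau\Gamma(\widehat E)]\subset\tau\Gamma(\widehat E)$. In a local frame of
$\widehat E$ with images $\tau_a$, choose functions with
$[v,\tau_a]=C_a^b\tau_b$. For $A\in\Omega^1(\Sigma,X^*\widehat E)$ we set
\begin{equation}\label{dA}
\delta X=\ep v\,,\qquad \delta A^a=e^a\dd\ep-\ep\,C^a_bA^b\,,
\end{equation}
where $e^a$ are the components of $e$. Then $V=\tau(A)$ transforms exactly as
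$\dd X$ does:
\begin{equation}\label{dV}
\delta V^i=v^i\dd\ep+\ep\,\partial_jv^i\,V^j\,.
\end{equation}

\begin{lemma}\label{mult}
Let $\ell$ be a Lorentz invariant 2-form, quadratic in $A$, with smooth
coefficients. Suppose that for each $e$ there is a 1-form $\alpha_e$ such that,
under \eqref{dA},
\begin{equation}\label{dl}
\delta\ell=\dd\ep\w\alpha_e(V)+\ep\,(\dd\alpha_e-\iota_vH)[V]\,.
\end{equation}
Then, with an additional field $W\in\Omega^1(\Sigma,X^*T^*M)$,
\begin{equation}\label{SW}
S=\int_\Sigma g[\dd X-V]+W_i\w(\dd X^i-V^i)+\ell+\int H
\end{equation}
is a quadratic gauging of $S_0$ along $\cF$.
\end{lemma}

\noindent{\bf Proof:} For $A=W=0$ we get $S_0$. Put $D=\dd X-V$. By \eqref{dV},
$\delta D^i=\ep\,\partial_jv^iD^j$. So the variation of the first two terms at
fixed $W$ has the form $Y_i\w D^i$. Replacing $V$ by $\dd X$ in \eqref{dl} changes
it by terms of the same form. After this replacement, \eqref{dl} and the
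variation of the Wess-Zumino term add up to $\dd\big(\ep\,\alpha_e(\dd X)\big)$.
Altogether, the variation at fixed $W$ is an exact form plus $Y_i\w D^i$, where
$Y$ is linear in $\dd\ep$, $\ep\Phi$ and $\ep*\Phi$. Put $\delta W_i=-Y_i$.
\hfill$\square$

\subsection{The existence theorem}

\begin{theorem}\label{main1}
For any $(M,g,H)$ and any singular foliation $\cF$, the following are equivalent.
\begin{itemize}
\item[(a)] $S_0$ has a gauging along $\cF$.
\item[(b)] There is a lift $\sigma$ satisfying \eqref{lift}.
\item[(c)] $\cF$ is the projection of an isotropic, involutive submodule of
$\Gamma(TM\oplus T^*M)$, not necessarily finitely generated.
\end{itemize}
In particular, the existence of a gauging does not depend on $g$.
\end{theorem}

\noindent{\bf Proof:} Lemmas \ref{trunc} and \ref{noether} show that (a) implies
(b). Assume (b). Take $\widehat E=E$ and $\ell=\half\alpha_a(v_b)A^a\w A^b$.
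Isotropy gives $C^c_a\,\alpha_c(v_b)=-\alpha_b([v,v_a])$. Hence, under
\eqref{dA},
\[
\delta\ell=\dd\ep\w\alpha_e(V)+\half\ep\,\Big(v\big(\alpha_a(v_b)\big)
-\alpha_a([v,v_b])+\alpha_b([v,v_a])\Big)A^a\w A^b\,.
\]
By \eqref{closed} this is \eqref{dl}, and Lemma \ref{mult} gives (a).

To get (c) from (b), let $\cF^\circ$ be the module of 1-forms annihilating
$\cF$. The module $\sigma(\Gamma(E))+\cF^\circ$ is isotropic and projects onto
$\cF$. If $\rho(e_3)=[v_1,v_2]$, then $[\sigma(e_1),\sigma(e_2)]-\sigma(e_3)$ is a
1-form, and it lies in $\cF^\circ$ by \eqref{lift}. For $\eta\in\cF^\circ$ we have
$[\sigma(e),\eta]=\cL_v\eta\in\cF^\circ$. So the module is involutive.
Conversely, $\Gamma(E)$ is projective, so $\rho$ lifts to any module as in (c),
and such a lift satisfies \eqref{lift}. \hfill$\square$

\medskip
Setting $W=\alpha(A)$ in the functional just constructed gives \eqref{univ}. The
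compatibility equations of \cite{CDJS} are thus the price of this constraint on
$W$.

Condition (b) is cohomological. Isotropy says that
$\varpi(v_1,v_2)=\alpha_1(v_2)$ is an antisymmetric form on $\cF$, and
\eqref{closed} says that $H+\dd\varpi=0$ along the leaves. For regular $\cF$, a
gauging therefore exists if and only if $H$ is leafwise exact. If $H=\dd B$,
every singular foliation can be gauged, with $\alpha_e=-\iota_vB$.

\section{Strict Gauging and the Geometry of the Quotient}\label{strict}

In the gaugings of Theorem \ref{main1}, the equation of $W$ confines the string
to one leaf. To release it, we enlarge $\widehat E$ until $\tau$ is surjective
over $\Mr$.

\begin{defn}\label{deftame}
A \emph{quotient background} consists of a positive semi-definite symmetric
tensor $g_T$ with kernel $T\cF$ and a 2-form $b$, both defined on $\Mr$, such that
\[
\cL_vg_T=0\,,\qquad \iota_v(H+\dd b)=0\qquad\text{for all }v\in\cF\,.
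\]
It is \emph{tame} if the following two conditions hold.
\begin{itemize}
\item[(T1)] For every $v\in\cF$, the form $\iota_vb$ extends smoothly to $M$.
\item[(T2)] There is a finitely generated ideal $\cI\subset C^\infty(M)$, with
$\cF(\cI)\subset\cI$ and without common zeros in $\Mr$, such that $fg_T$ and $fb$
extend smoothly to $M$ for all $f\in\cI$.
\end{itemize}
\end{defn}

The tensors $g_T$ and $H+\dd b$ descend to the local quotients of $\Mr$ and define
a sigma model there. Condition (T2) plays the role of meromorphy. It cannot be
dropped, as we will see in Section \ref{simple}.

\begin{theorem}\label{main2}
\begin{itemize}
\item[(i)] Every tame quotient background is the reduced background of a strict
gauging of $S_0$, of the form \eqref{SW}.
\item[(ii)] The reduced background of any strict gauging is a quotient
background satisfying (T1). It is tame if $\Mr$ is connected, or if the gauging
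is real analytic.
\end{itemize}
In particular, if $\Mr$ is connected, a strict gauging exists if and only if a
tame quotient background exists.
\end{theorem}

\noindent{\bf Proof:} (i) Let $f_1,\dots,f_N$ generate $\cI$. Put
\[
\widehat E=E\oplus(TM)^{\oplus N}\,,\qquad
\tau(e,u_1,\dots,u_N)=\rho(e)+\textstyle\sum_if_iu_i\,.
\]
The image $\cF+\cI\,\Gamma(TM)$ is preserved by $\cF$, and $\tau$ is surjective
over $\Mr$. Take $\ell=g_T[V]+b[V]$. Its coefficients $g_T(\tau_a,\tau_b)$ and
$b(\tau_a,\tau_b)$ extend smoothly to $M$, by (T1), (T2) and $\iota_vg_T=0$. Let
$\alpha_e$ be the extension of $\iota_vb$. Over $\Mr$, Eq.~\eqref{dV} gives
\[
\delta\ell=\dd\ep\w\alpha_e(V)+\ep\,(\cL_vb)[V]\,,\qquad
\cL_vb=\dd\alpha_e-\iota_vH\,.
\]
This is \eqref{dl}, which then holds on all of $M$ by density. So \eqref{SW} is a
gauging.

It depends on $A$ only through $V$, which is unconstrained over $\Mr$. The part
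quadratic in $(V,W)$ is non-degenerate, because it contains $-W_i\w V^i$ and no
term quadratic in $W$. Hence $Q$ has constant rank there, and the algebraic
equations are solvable. The equation of $W$ is $V=\dd X$, which leaves
$L_{red}=g_T[\dd X]+b[\dd X]$.

(ii) Near a point of $\Mr$, choose a solution $A$ of $QA+m=0$ that depends
smoothly on $X$ and linearly on $\dd X$. Since $L$ is stationary there and
contains no derivative of $A$, the variation of $L_{red}$ is given by \eqref{N2}.
Directly from \eqref{Lred}, it equals
\[
\dd\ep\w\big(*(\iota_vg_T)(\dd X)+(\iota_vb)(\dd X)\big)
+\ep\,(\cL_vg_T)[\dd X]+\ep\,(\cL_vb+\iota_vH)[\dd X]\,.
\]
Comparing the two expressions gives
\[
\iota_vg_T=0\,,\qquad \iota_vb=\alpha_e\,,\qquad \cL_vg_T=0\,,\qquad
\iota_v(H+\dd b)=0\,.
\]
So $(g_T,b)$ is a quotient background satisfying (T1).

Under either additional hypothesis, $Q$ has the same rank $k$ on all of $\Mr$. Let
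$\cI$ be generated by the $k\times k$ minors of $Q$, that is, by the values of
$\Lambda^kQ$ on finitely many sections that span the bundle on which it is
defined. This ideal has no common zeros in $\Mr$. For $\dd X=0$ and $\dd\ep=0$ we
have locally $\delta A=\ep ZA$ with a smooth matrix $Z$, and \eqref{N2} becomes
\[
\partial_vQ+QZ+Z^TQ=0\,.
\]
The derivative of a minor along $v$ is thus a combination of minors, and
$\cF(\cI)\subset\cI$.

Over $\Mr$ write $m=Qy$, so that $L_{red}=g[\dd X]-\half y\cdot Qy$. For index sets
$I,J$ of size $k$ we claim that
\[
\det\begin{pmatrix}Q_{IJ}&m_I\\ m_J^T&2g[\dd X]\end{pmatrix}
=2\,\det(Q_{IJ})\,L_{red}\,.
\]
The determinant is affine in the corner entry, with slope $\det Q_{IJ}$. If this
entry is replaced by $y\cdot Qy$, it becomes a minor of size $k+1$ of the matrix
$(1,y)^TQ\,(1,y)$ of rank $k$, and so it vanishes. This proves the claim. The
left-hand side is smooth also outside $\Mr$, which gives (T2). \hfill$\square$

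\medskip
The reduced metric in Theorem \ref{main2} need not be related to $g$. The natural
candidate is the tensor $g_\perp$ on $\Mr$ that has kernel $T\cF$ and agrees with
$g$ on $T\cF^\perp$. For it, tameness is automatic.

\begin{cor}\label{molino}
Let $\rho$ have constant rank $k$ on $\Mr$, and let $\iota_vH=0$ for all
$v\in\cF$. A strict gauging with reduced background $(g_\perp,0)$ exists if and
only if $\cL_vg_\perp=0$ on $\Mr$ for all $v\in\cF$.
\end{cor}

\noindent{\bf Proof:} Necessity is contained in Theorem \ref{main2}(ii). For
sufficiency we verify (T2). Choose finitely many generators $v_a$ of $\cF$, put
$v_I=v_{a_1}\w\dots\w v_{a_k}$, and denote the metrics on exterior powers again by
$g$. The functions $g(v_I,v_J)$ generate an ideal $\cI$ without common zeros in
$\Mr$. There we have
\[
g(v_I,v_J)\,g_\perp(u,u')=g(v_I\w u,v_J\w u')\,,
\]
and the right-hand side is smooth on $M$.

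Since $\cF$ is involutive, $v\big(g(v_I,v_J)\big)$ equals $(\cL_vg)(v_I,v_J)$
modulo $\cI$. Over $\Mr$, all $v_I$ lie in the line $\Lambda^kT\cF$, so
\[
(\cL_vg)(v_I,v_J)=\mathrm{tr}_{T\cF}(\cL_vg)\;g(v_I,v_J)\,.
\]
The tensor $g-g_\perp$ is a sum of squares of 1-forms that vanish on
$T\cF^\perp$. Hence $\cL_vg$ agrees with $\cL_vg_\perp=0$ on $T\cF^\perp$. The
trace over $T\cF$ is therefore the full trace of $\cL_vg$, which is smooth on $M$.
Thus $\cF(\cI)\subset\cI$. \hfill$\square$

\medskip
The corollary applies, with $H=0$, to every finitely generated singular
Riemannian foliation in Molino's sense. By a recent result of de Melo, Ribeiro
dos Santos and Struchiner \cite[Theorem E]{MRS}, the vector fields tangent to a
singular Riemannian foliation with compact leaves on a compact manifold form a
finitely generated module. All of these foliations can thus be gauged strictly,
with their quotient metric.

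\section{Minimal Coupling and Its Hidden Isometries}\label{minimal}

In this section $\Sigma$ is Lorentzian. Let $B$ be a 2-form such that
$H'=H-\dd B$ satisfies $\iota_vH'=0$ for all $v\in\cF$; the basic case is
$H=\dd B$. For $\alpha_e=-\iota_vB$, the functional \eqref{univ} reads, in
light-cone coordinates,
\begin{equation}\label{Smin}
S_{min}=\int_\Sigma\cE(D_+X,D_-X)\,\dd\sigma^+\w\dd\sigma^-+\int H'\,,
\qquad \cE=g+B\,.
\end{equation}
We regard $\cE$ as the map $u\mapsto\cE(u,\cdot)$ and put $\Theta=\cE^{-1}$. The
symmetric part of $\Theta$ is positive definite. We will also use the module of
contravariant 2-tensors
\[
\cN=\cF\otimes\Gamma(TM)+\Gamma(TM)\otimes\cF\,.
\]
Its elements are the maps $\rho\mu+\nu\rho^T$ with $\mu\colon T^*M\to E$ and
$\nu\colon E^*\to TM$.

\subsection{Linearization at a singular point}

The starting point of the next proof, that the geodesic flow preserves the ideal
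defined by the foliation on the cotangent bundle, is due to Nahari and Strobl
\cite{NS1}. The conclusion is a strong form, for modules, of Molino's homothety
lemma for leaves \cite[Lemma 6.2]{Mol}.

\begin{prop}\label{linear}
Let $h$ be the inverse of a Riemannian metric near $0\in\R^m$. Let
$w_1,\dots,w_N$ be vector fields that vanish at $0$ and satisfy
\[
\cL_{w_a}h=w_b\otimes u^b_a+u^b_a\otimes w_b
\]
for some vector fields $u^b_a$. In normal coordinates $y$ centred at $0$, the
linear parts $\Lambda_a$ of the $w_a$ are antisymmetric. Near $0$, the fields
$w_a$ and the linear fields $\Lambda_ay$ generate the same module.
\end{prop}

\noindent{\bf Proof:} Put $J_a(x,p)=p(w_a(x))$. Along the geodesic flow on the
cotangent bundle,
\[
\dot J_a=-\half(\cL_{w_a}h)(p,p)=-p(u^b_a)\,J_b\,.
\]
For $x,y$ near $0$ consider the short geodesic from $x$ to $y$ in unit time. Let
$f(x,y)$ be half the squared distance, a smooth function. The initial momentum of
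the geodesic is $-\partial_xf$ and its final momentum is $\partial_yf$. Solving
the linear equation for $J$ gives
\[
w_a^i(y)\,\frac{\partial f}{\partial y^i}
=-P_a^b(x,y)\,w_b^i(x)\,\frac{\partial f}{\partial x^i}\,,
\]
where the matrix $P$ is smooth and invertible, and $P(0,0)=1$. In normal
coordinates, $\partial_xf(0,y)=-y$ for all $y$. Differentiate the last display
with respect to $x^j$ at $x=0$. Since $w_b(0)=0$, only one term survives on the
right, and we obtain
\[
w_a(y)=-P_a^b(0,y)\,\Lambda_b^Ty\,.
\]
The linear part of this identity is $\Lambda_a=-\Lambda_a^T$. Hence
$w_a=P_a^b(0,y)\Lambda_by$ with $P$ invertible. \hfill$\square$

\subsection{The local form of the gauge theory}

We use two published results. The first is the splitting theorem
\cite[Prop.~1.12]{AS}: around each point there are coordinates
$(t,y)\in\R^k\times\R^m$ in which $\cF$ is generated by the $\partial/\partial t^i$
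and by finitely many fields $w_a^j(y)\,\partial/\partial y^j$ vanishing at $y=0$.
The second is Malgrange's theorem \cite[Ch.~VI, \S1]{Mal}: for open
$U\subset\R^m$, a submodule of $C^\infty(U,\R^p)$ generated by finitely many real
analytic maps is closed in the $C^\infty$ topology.

\begin{theorem}\label{main3}
The functional \eqref{Smin} is a gauging along $\cF$, for some transformation law
of $A$, if and only if each point of $M$ has a neighbourhood $U$ with coordinates
$(t,y)\in\R^k\times\R^m$, centred at the point, such that:
\begin{itemize}
\item[(a)] $\cF|_U$ is generated by a Lie algebra
$\mathfrak k=\R^k\oplus\mathfrak g$, where $\R^k$ acts by translations of $t$ and
$\mathfrak g\subset\mathfrak{so}(m)$ acts linearly on $y$.
\item[(b)] There are a $\mathfrak k$-invariant metric $g_0$ and a
$\mathfrak k$-invariant 2-form $B_0$ on $U$ with
$(g+B)^{-1}-(g_0+B_0)^{-1}\in\cN$.
\end{itemize}
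In this case, after shrinking $U$, one has $E|_U=(U\times\mathfrak k)\oplus E_0$
with $\rho(E_0)=0$. An invertible redefinition
$A_\pm\mapsto A_\pm+\lambda_\pm(D_\pm X)$ then turns \eqref{Smin} into the
conventional gauging of $\mathfrak k$ in the invariant sigma model with data
$(g_0,B_0,H')$.
\end{theorem}

\noindent{\bf Proof:} Suppose that \eqref{Smin} is a gauging. By Lemma
\ref{trunc} we may assume that
\[
\delta A_\pm=R_\pm(e)\,\partial_\pm\ep+\ep\,\omega_\pm(\partial_\pm X)
+\ep\cdot(\text{terms linear in }A_\pm)\,.
\]
By \eqref{N1}, the variation contains no term $\partial_+\ep\,A_-$. This means
that $\cE(v-\rho R_+(e),\rho A_-)=0$ for all $A_-$. Taking $A_-=e-R_+(e)$ and
using $g>0$ gives $\rho R_+(e)=v$. Likewise $\rho R_-(e)=v$. The variation of the
integrand in \eqref{Smin} therefore contains no derivative of $\ep$, and $H'$
does not contribute. So this variation vanishes identically. At $A=0$ this gives
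$\cL_v\cE=\cE\rho\,\omega_++\omega_-^T\rho^T\cE$, and hence
\begin{equation}\label{LTheta}
\cL_v\Theta\in\cN\qquad\text{for all }v\in\cF\,.
\end{equation}

\emph{Proof of (a).} Take splitting coordinates. Let $\Theta_S(y)$ be the
$yy$-block of $\Theta$ at $t=0$. Let $\cN_S$ be the analogue of $\cN$ for the
foliation generated by the $w_a$ on the slice $t=0$. The $yy$-block of
\eqref{LTheta} gives $\cL_{w_a}\Theta_S\in\cN_S$. So Proposition \ref{linear}
applies to the symmetric part of $\Theta_S$. We pass to its normal coordinates
and let $\mathfrak g$ be the span of the $\Lambda_a$. The bracket of two fields in
$\mathfrak g$ is linear and belongs to the module that they generate. Taking
linear parts shows that it lies in $\mathfrak g$. This proves (a).

\emph{Proof of (b).} Let $U$ be the product of a cube in $t$ and a ball in $y$. On
the ball, $\cN_S$ has finitely many polynomial generators, so it is closed. It is
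also invariant under $\exp\mathfrak g$. Integrating
$\cL_\Lambda\Theta_S\in\cN_S$ for $\Lambda\in\mathfrak g$ gives
\[
\gamma^*\Theta_S-\Theta_S\in\cN_S
\]
for all $\gamma$ in the group generated by $\exp\mathfrak g$. By closedness, this
extends to its compact closure $K\subset SO(m)$. The average
$\overline\Theta_S$ over $K$ thus differs from $\Theta_S$ by an element of
$\cN_S$. Put
\[
\Theta_0=\sum_i\partial_{t^i}\otimes\partial_{t^i}+\overline\Theta_S\,.
\]
This tensor is $\mathfrak k$-invariant and has positive definite symmetric part.
The same then holds for $\cE_0=\Theta_0^{-1}=:g_0+B_0$. Every tensor with
vanishing $yy$-block lies in $\cN$. Integrating \eqref{LTheta} for
$v=\partial_{t^i}$ shows that the $yy$-block of $\Theta$ differs from $\Theta_S$
by an element of $\cN$. Hence $\Theta_0-\Theta\in\cN$.

\emph{The redefinition.} Now assume only (a) and (b). Write
$\Theta_0-\Theta=\rho\mu+\nu\rho^T$ and $\Theta_s=(1-s)\Theta+s\Theta_0$ for
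$s\in[0,1]$. Each $\Theta_s$ is invertible, since its symmetric part is positive
definite. Solve the linear equations
\[
\partial_sT_+=\rho\mu\,\Theta_s^{-1}T_+\,,\qquad
\partial_sT_-=\rho\nu^T(\Theta_s^T)^{-1}T_-\,,\qquad T_\pm|_{s=0}=1\,.
\]
Differentiation shows that $T_+^{-1}\Theta_s(T_-^T)^{-1}$ does not depend on $s$.
At $s=1$ we therefore have
\[
\cE(u,u')=\cE_0(T_+u,T_-u')\,,\qquad T_\pm=1-\rho\lambda_\pm\,,
\]
where the smooth maps $\lambda_\pm\colon TU\to E$ are obtained by integrating the
two equations. The fields $A'_\pm=A_\pm+\lambda_\pm(D_\pm X)$ satisfy
$D'_\pm X=T_\pm D_\pm X$. So \eqref{Smin} becomes the same functional for $\cE_0$
and $A'$. The redefinition is invertible because
$\det(1-\lambda_\pm\rho)=\det T_\pm\neq0$.

Both $E$ and $U\times\mathfrak k$ generate $\cF|_U$. Hence there are bundle maps
$\iota\colon U\times\mathfrak k\to E$ and $\pi\colon E\to U\times\mathfrak k$ that
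commute with the anchors. In any relation among the vector fields of a basis of
$\mathfrak k$, the coefficients vanish at the centre, as one sees from its value
and its linear part there. So $\pi\iota$ is the identity at the centre and is
invertible nearby. With $E_0=\ker\pi$ we obtain the stated splitting, and the
$E_0$-components of $A'$ drop out of the action.

What remains is a conventional gauging. Transporting its symmetries back to $A$
and gluing them shows that (a) and (b) are also sufficient. \hfill$\square$

\medskip
For $B=0$, condition \eqref{LTheta} is the definition of a module singular
Riemannian foliation \cite{NS1}. The proof of (a) thus shows that every such
foliation is locally generated by translations and a Lie algebra of rotations.

\section{Examples}\label{examples}

\subsection{Simple examples}\label{simple}

\noindent{\bf 1.} We return to the Euler field $v$ on $\R^2$, for which
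\eqref{toy} is a strict gauging. We claim that no functional \eqref{univ} with an
isotropic lift is a gauging of this foliation, for any choice of $g$, $E$ and
transformation law.

In a local frame, $v_a=f_av$, and we may assume that $f_1(0)\neq0$. Isotropy reads
$f_a\alpha_b(v)+f_b\alpha_a(v)=0$. Near the origin this gives first
$\alpha_1(v)=0$ and then $\alpha_b(v)=0$ for all $b$. Hence $\alpha_b(0)=0$. At
$X=0$ the Lagrangian is therefore independent of $A$, and $\delta A$ does not
contribute to its variation. The terms $\dd X^i\w*\dd X^j$ in \eqref{N2} at $X=0$,
$A=0$ then require $(\cL_vg)_0=0$. But $(\cL_vg)_0=2g_0$. Without the ansatz,
Theorems 4.7 and 4.8 of \cite{CDJS} thus fail even for strict gaugings.

\medskip
\noindent{\bf 2.} Let $v=x\partial_x+cy\,\partial_y$ on $\R^2$, with $c>0$
irrational. The quotient of $\Mr=\R^2\setminus\{0\}$ is again a circle, so there
are quotient backgrounds satisfying (T1). We show that none is tame. By Theorem
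\ref{main2}, this foliation has no strict gauging.

We have $g_T=h\,(x\,\dd y-cy\,\dd x)^2$, where $h$ is smooth and positive on $\Mr$
and $v(h)=-2(1+c)h$. Let $f_i$ generate an ideal as in (T2). Near the origin,
$F=\sum f_i^2$ satisfies $|v(F)|\le CF$. So $F$ decays at most exponentially along
the backward flow, and some $f=f_i$ has a nonzero Taylor series at $0$. Give $x$
and $y$ the weights $1$ and $c$. As $c$ is irrational, the term of lowest weight
of $f$ is a single monomial $p$. The function $fhx^2$ is smooth. Rescaling it
along the flow shows that its term of lowest weight is $p\,hx^2$, which must also
be a monomial. Thus $h$ is a Laurent monomial. Being smooth and positive on
$\Mr$, it is constant, which contradicts $v(h)\neq0$.

\medskip
\noindent{\bf 3.} The leaves of the octonionic Hopf foliation of $\R^{16}$ are the
origin and the Hopf fibres $S^7$ in the spheres around it. It is Riemannian in
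Molino's sense, it is finitely generated, and no nonzero linear vector field is
tangent to it \cite{NS2}. By Corollary \ref{molino} it has a strict gauging whose
reduced metric is that of the quotient cone.

Now let $\cF$ be any smooth module with these leaves. Dilations permute the
leaves, so the linear part at $0$ of a field in $\cF$ is tangent to them and hence
vanishes. If \eqref{LTheta} held, Theorem \ref{main3}(a) would give
$\mathfrak g=0$, and so $\cF=0$ near the origin. This is absurd. The foliation
therefore cannot be gauged by minimal coupling, for any $g$ and $B$. In
particular, it is not a smooth module singular Riemannian foliation for any
metric. For analytic modules and the standard metric, this was proved in
\cite{NS2}.

\subsection{Obstruction to strict gauging of WZW models}

\begin{prop}
Let $G$ be a compact, connected, semisimple Lie group and $H$ a nonzero multiple
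of its Cartan 3-form. The foliation generated by the adjoint action has no strict
gauging.
\end{prop}

\noindent{\bf Proof:} Denote the generating vector fields by $v_\xi$, for
$\xi\in\mathrm{Lie}(G)$. The set $\Mr$ consists of the regular elements. By
Theorem \ref{main2}(ii), a strict gauging gives a 2-form $b$ on $\Mr$ such that
$\iota_{v_\xi}(H+\dd b)=0$ and such that $\iota_{v_\xi}b$ extends to a 1-form
$\alpha_\xi$ on $G$. Both properties survive averaging over conjugations, so we
may assume that $b$ is invariant. Then $\dd\alpha_\xi=\iota_{v_\xi}H$.

The standard $G/G$ model provides another primitive of $\iota_{v_\xi}H$, namely
$\alpha^0_\xi=c\,\langle\theta^L+\theta^R,\xi\rangle$. Here $\theta^L$ and
$\theta^R$ are the Maurer-Cartan forms, the pairing is the Killing form, and
$c\neq0$. Since $H^1(G,\R)=0$, the difference $\alpha_\xi-\alpha^0_\xi$ is exact.

Let $T$ be a maximal torus and $0\neq\xi\in\mathrm{Lie}(T)$. The field $v_\xi$
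vanishes along $T$. So $\alpha_\xi$ vanishes at the regular points of $T$, and by
density at all points of $T$. The restriction of $\alpha_\xi^0$ to $T$ is
therefore exact. But it is a nonzero invariant 1-form on a torus, which is a
contradiction. \hfill$\square$

\end{document}
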